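# Near-factorizations of nonabelian groups of odd order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two subsets of a finite group form a *near-factorization* when their products miss the identity and give every other element exactly once. The nonabelian groups known to have a nontrivial one have been dihedral groups and two groups of order 50. We construct infinitely many nonabelian examples of odd order, the first of order 513. Every group of odd order with cyclic Sylow subgroups is a quotient of one of our groups. We also find all groups having a near-factorization isomorphic to one of the classical cyclic ones. Whether any further group of odd order has a nontrivial near-factorization remains open.

## Introduction

Let $A$ and $B$ be subsets of a finite group $G$. The pair $(A,B)$ is a *near-factorization* of $G$ if every element other than the identity has exactly one expression $ab$ with $a\in A$ and $b\in B$, and the identity has none. Then $(\#A)(\#B)=\#G-1$. It is *nontrivial* if $\#A>1$ and $\#B>1$. Near-factorizations arose in work on the strong perfect graph conjecture [CGPW], [Gri]. For their connection with strong external difference families, see [KPS] and [HMW].

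We are concerned with the question of which nonabelian groups have nontrivial near-factorizations. A cyclic group of order $n$ has one whenever $n-1$ is composite: write $0,1,\dots,n-2$ in a mixed radix, give the digits alternately to $A$ and $B$, and translate. Following [S-S], we call these *Krasner near-factorizations*. D. de Caen, D. Gregory, I. Hughes and D. Kreher [CGHK] constructed near-factorizations of dihedral groups. A. Pêcher [Pec-1], [Pec-2] related these to cyclic ones and found examples in two more groups of order 50.

As far as we know, no other nonabelian group has been shown to have a nontrivial near-factorization. Each of these groups has an abelian subgroup of index two, as do the groups treated by the recent transfer method of S. Huczynska, S. McCartney and C. Williams [HMW]. In particular, it has been open whether there is a nonabelian example of odd order. We show that there are infinitely many.

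Let $m\ge2$ and $e\ge1$ be integers. We use two conditions on them.

- **(N1)** $e$ is odd and every prime factor of $e$ divides $m+1$.
- **(N2)** $m$ is composite.

Write $m^e+1=ab$, where $a$ is relatively prime to $e$ and every prime factor of $b$ divides $e$. When (N1) holds, let
$$G(m,e)=\langle x,y : x^a=y^b=1,\ yxy^{-1}=x^{-m}\rangle .$$
This group has order $m^e+1$. If (N2) also holds, it is cyclic for $e=1$ and nonabelian for $e>1$ (Lemma 1.3).

Call near-factorizations $(A,B)$ of $G$ and $(A',B')$ of $G'$ *isomorphic* if some bijection from $G$ to $G'$ carries the left translates of $A$ onto the left translates of $A'$. The bijection need not be a homomorphism.

**Theorem A.** *If (N1) holds and $m=kl$ with $k,l\ge2$, then $G(m,e)$ has a near-factorization with $\#A=k^e$ and $\#B=l^e$.*

**Theorem B.** *A group of order $n$ has a near-factorization isomorphic to a Krasner near-factorization if and only if it is dihedral with $n-1$ composite, or it is isomorphic to $G(m,e)$ for some $m,e$ satisfying (N1) and (N2).*

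For an odd prime $p$ and an odd factor $e$ of $p-1$, let $F(p,e)$ be the group of maps $z\mapsto uz+c$ of $\mathbb Z_p$ with $u^e=1$.

**Theorem C1.** *Every group of odd order with cyclic Sylow subgroups is a quotient of a group of odd order which has a nontrivial near-factorization.*

**Theorem C2.** *If $(A,B)$ is a near-factorization of a group having $F(p,e)$ as a quotient, then $\#A$ is a nonzero $e$-th power modulo $p$.*

**Corollary.** *Some group with quotient $F(p,e)$ has a nontrivial near-factorization with $\#A\equiv r\pmod p$ if and only if $r$ is a nonzero $e$-th power modulo $p$.*

By Theorem C1, there is no bound on the least index of an abelian subgroup in a group with a nontrivial near-factorization. Theorem B does not list every group with a nontrivial near-factorization, since it misses the two groups of order 50. We do not know whether it misses any of odd order.

We prove Theorem A by finding new regular groups of automorphisms of known designs. This method is familiar for difference sets; see E. Swartz, J. Davis, J. Polhill and K. Smith [SDPS]. For near-factorizations it has been used with automorphisms of order two [Pec-2], [HMW]. Here we use a cyclic shift of the digits, which can have any odd order. Section 4 gives examples, including strong external difference families.

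## 1. Preliminaries

We write $\mathbb Z_n$ additively and other groups multiplicatively. An *affine map* of $\mathbb Z_n$ is a map $z\mapsto uz+c$ with $u$ a unit, and $u$ is its *multiplier*. A permutation group is *regular* if it is transitive and its order is the number of points. For a prime $p$ and a nonzero integer $t$, $\nu_p(t)$ is the exponent of $p$ in $t$.

The first lemma is standard.

**Lemma 1.1.** *Let $A$ and $B$ be subsets of a group $G$ of order $n>1$.*

1. *$(A,B)$ is a near-factorization if and only if $\#(gA\cap hB^{-1})$ is $0$ for $g=h$ and $1$ for $g\ne h$.*
2. *In that case the $n$ sets $gA$ are distinct, and a permutation of $G$ which permutes them also permutes the sets $hB^{-1}$.*

*Proof.* Since $ga=hb^{-1}$ is equivalent to $ab=g^{-1}h$, we have (1).

For (2), let $M$ and $N$ be the matrices whose rows are the indicator functions of the sets $gA$ and $hB^{-1}$. By (1), $MN^T=J-I$, where $J$ is the all-one matrix. This matrix is invertible, so $M$ is invertible and its rows are distinct. It also follows that a subset of $G$ is determined by the sizes of its intersections with the sets $gA$. Hence the sets $hB^{-1}$ are exactly the subsets which miss one translate of $A$ and meet each of the others once. ∎

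The next lemma is the form of the transfer method that we need.

**Lemma 1.2.** *Let $(A,B)$ be a near-factorization of $\mathbb Z_n$ and let $\Gamma$ be a regular group of affine maps of $\mathbb Z_n$. Suppose $uA=A$ and $uB=B$ for the multiplier $u$ of every member of $\Gamma$. Then*
$$\tilde A=\{\gamma\in\Gamma:\gamma(0)\in A\},\qquad \tilde B=\{\gamma\in\Gamma:\gamma^{-1}(0)\in -B\}$$
*form a near-factorization of $\Gamma$ isomorphic to $(A,B)$.*

*Proof.* The map $\gamma\mapsto\gamma(0)$ is a bijection from $\Gamma$ to $\mathbb Z_n$. It takes $g\tilde A$ to $g(A)=g(0)+A$ and $h\tilde B^{-1}$ to $h(-B)=h(0)-B$. Apply Lemma 1.1(1) in both groups. ∎

We now represent $G(m,e)$ by affine maps. The $b$-cycle in the proof is a case of the full period theorem for linear congruential sequences [H-D].

**Lemma 1.3.** *Suppose (N1) holds. Let $n=m^e+1=ab$ as in the Introduction and let $u=-m$. Then*

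1. *$u^e\equiv1\pmod n$, and $e$ divides $b$.*
2. *Identify $\mathbb Z_n$ with $\mathbb Z_a\times\mathbb Z_b$. The affine maps*
$$X(s,t)=(s+1,t),\qquad Y(s,t)=(us,ut+1)$$
*generate a regular group isomorphic to $G(m,e)$.*
3. *If $m\ge4$, then $u$ has order $e$ modulo $a$. Hence $G(m,e)$ is nonabelian when $e>1$.*

*Proof.* Since $e$ is odd, $u^e-1=-n$. A prime factor $p$ of $e$ is odd and divides $u-1$, so the lifting-the-exponent formula gives
$$\nu_p(u^j-1)=\nu_p(u-1)+\nu_p(j)\qquad(j\ge1).\tag{$*$}$$
Taking $j=e$ shows that $e$ divides $b$. This proves (1).

By $(*)$, $\nu_p(1+u+\dots+u^{j-1})=\nu_p(j)$ for every prime factor $p$ of $b$. So the $j$-th iterate of $t\mapsto ut+1$ fixes $0\in\mathbb Z_b$ if and only if $b$ divides $j$. This map is therefore a $b$-cycle, and $X$ and $Y$ generate a transitive group.

We have $X^a=1$ and $YXY^{-1}=X^u$. Also $Y^b=1$, since $u^b\equiv1\pmod a$ by (1). Thus $\langle X,Y\rangle$ is a quotient of $G(m,e)$ and has order at least $n$. Every element of $G(m,e)$ can be written $x^iy^j$, so $G(m,e)$ has order at most $n$. This proves (2).

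For (3), let $f$ be the order of $u$ modulo $a$. Put $M=m^f$ and $j=e/f$, an odd integer. Then $a$ divides $M+1$, and by $(*)$, $b$ divides $(M+1)j$. Hence $M^j+1=ab\le(M+1)j$. If $j\ge3$, this contradicts
$$M^j\ge 4^{j-1}M\ge 2jM\ge(M+1)j.$$
So $f=e$. ∎

*Remark.* By (2), $G(m,e)$ has cyclic subgroups of the relatively prime orders $a$ and $b$. So all its Sylow subgroups are cyclic.

We next describe the Krasner near-factorizations [CGPW], translated so as to be symmetric about $0$. Let $k_1,\dots,k_{2d}$ be integers greater than $1$, with $d\ge1$, and let $n=k_1\cdots k_{2d}+1$. Extend the sequence by $k_{i+2d}=k_i$ and put
$$v_1=1,\qquad v_{i+1}=k_iv_i .$$
In $\mathbb Z_n$ every $v_i$ is a unit and $v_{i+2d}=-v_i$. Let
$$D_i=\Big\{\Big(j-\frac{k_i-1}{2}\Big)v_i : 0\le j<k_i\Big\}\subset\mathbb Z_n .$$
If $n$ is odd, division by $2$ is done in $\mathbb Z_n$, and we put $\varepsilon=0$. If $n$ is even, every $k_i$ is odd, division by $2$ is done in $\mathbb Z$, and we put $\varepsilon=n/2$. The *Krasner near-factorization* belonging to $(k_i)$ is
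$$A=D_1+D_3+\dots+D_{2d-1},\qquad B=\varepsilon+D_2+D_4+\dots+D_{2d}.$$

An odd number of digits would give nothing new. The last and first digits would lie in the same set, and after multiplication by a unit they would merge into one.

**Lemma 1.4.** *With this notation,*

1. *$(A,B)$ is a near-factorization of $\mathbb Z_n$, with $\#A=k_1k_3\cdots k_{2d-1}$ and $\#B=k_2k_4\cdots k_{2d}$.*
2. *$-A=A$ and $-B=B$.*
3. *If $k_{i+2t}=k_i$ for all $i$, and $m=k_1\cdots k_{2t}$, then $mA=A$ and $mB=B$.*

*Proof.* The integers $\sum_{i=1}^{2d}j_iv_i$ with $0\le j_i<k_i$ are $0,1,\dots,n-2$, each occurring once. The largest is $\sum(k_i-1)v_i=n-2$. So for either parity of $n$,
$$\varepsilon-\sum_{i=1}^{2d}\frac{k_i-1}{2}\,v_i=1\quad\text{in }\mathbb Z_n .$$
This gives (1). Since $D_i=-D_i$ and $\varepsilon=-\varepsilon$, we have (2), and also $D_{i+2d}=D_i$.

In (3), $mD_i=D_{i+2t}$. So multiplication by $m$ permutes the sets $D_i$ of odd index, and likewise those of even index. It fixes $\varepsilon$ because $m$ is odd when $n$ is even. ∎

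## 2. Existence and classification

**Theorem A.** *Let $k,l\ge2$ and $m=kl$. Let $e$ be odd and suppose every prime factor of $e$ divides $m+1$. Then $G(m,e)$ has a near-factorization with $\#A=k^e$ and $\#B=l^e$. It is isomorphic to a Krasner near-factorization.*

*Proof.* Take the sequence $k,l,k,l,\dots,k,l$ of length $2e$. Its Krasner near-factorization lies in $\mathbb Z_n$ with $n=m^e+1$, and its sets have sizes $k^e$ and $l^e$. By Lemma 1.4, both sets are fixed by multiplication by $-m$.

By Lemma 1.3(2), $G(m,e)$ is isomorphic to a regular group of affine maps of $\mathbb Z_n$ whose multipliers are powers of $-m$. Lemma 1.2 now applies. ∎

*Remark.* When $m$ is even and $e>1$, the group is nonabelian of odd order. For example, we may take $e=3$ and any $m\equiv2\pmod6$ with $m\ge8$.

**Theorem B.** *A group $G$ of order $n$ has a near-factorization isomorphic to a Krasner near-factorization if and only if one of the following holds.*

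1. *$G$ is dihedral and $n-1$ is composite.*
2. *$G\cong G(m,e)$ for some $m,e$ satisfying (N1) and (N2).*

The proof requires all the permutations of $\mathbb Z_n$ which permute the translates of $A$. In the next two lemmas $(A,B)$ is the Krasner near-factorization belonging to $k_1,\dots,k_{2d}$, and $V=\{\pm v_i:i\text{ odd}\}$.

Let $T$ and $T'$ be distinct translates of $A$. Call $T'$ a *neighbor* of $T$ if $T\cap T'$ is maximal, under inclusion, among the intersections of $T$ with the other translates of $A$.

**Lemma 2.1.**

1. *$A+c$ is a neighbor of $A$ if and only if $c\in V$.*
2. *For $c,c'\in V$, we have $A\subseteq(A+c)\cup(A+c')$ if and only if $c'=-c$.*
3. *$\#\big(A\setminus(A+v_i)\big)=(\#A)/k_i$ for odd $i$, and $\#\big(B\setminus(B+v_i)\big)=(\#B)/k_i$ for even $i$.*

*Proof.* Index the coordinates of $\mathbb Z^d$ by $i=1,3,\dots,2d-1$, with unit vectors $\mathbf e_i$. Let $Q$ be the box given by $0\le z_i<k_i$, and define $\psi:\mathbb Z^d\to\mathbb Z_n$ by $\psi(z)=\sum z_iv_i$. The statements about $A$ are unaffected by translation, so we may replace $A$ by $\psi(Q)$.

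A point $z\in Q+Q$ has $0\le z_i\le2k_i-2<k_ik_{i+1}$. Its coordinates are therefore the digits of an integer between $0$ and $n-2$ in the mixed radix $k_1k_2,\ k_3k_4,\dots$. So $\psi$ is one-to-one on $Q+Q$, and hence on $Q-Q$. It follows that $A\cap(A+c)$ is empty unless $c=\psi(z)$ for some $z\in Q-Q$. This $z$ is unique, and
$$A\cap(A+c)=\psi\big(Q\cap(Q+z)\big).$$

The set $Q\cap(Q+z)$ is a box with sides $k_i-|z_i|$. If $\pm z_i>0$, it is contained in $Q\cap(Q\pm\mathbf e_i)$, and strictly so unless $z=\pm\mathbf e_i$. The $2d$ nonempty sets $Q\cap(Q\pm\mathbf e_i)$ are the complements of the $2d$ facets of $Q$. Since every $k_i\ge2$, no facet contains another. This proves (1).

Two facets are disjoint if and only if they are opposite, which proves (2).

A facet perpendicular to $\mathbf e_i$ has $(\#Q)/k_i$ points, which proves (3) for $A$. The set $B$ is a translate of $v_2A'$, where $A'$ is the first set belonging to the shifted sequence $k_2,\dots,k_{2d+1}$. So (3) holds for $B$ too. ∎

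**Lemma 2.2.** *Let $2t$ be the least positive even period of $(k_i)$ and let $m=k_1\cdots k_{2t}$. The permutations of $\mathbb Z_n$ which permute the translates of $A$ are exactly the maps $z\mapsto m^jz+c$.*

*Proof.* These maps permute the translates by Lemma 1.4(3).

Conversely, let $\pi$ permute them. By Lemma 1.1(2) there is a permutation $\sigma$ of $\mathbb Z_n$ with $\pi(A+c)=A+\sigma(c)$. Since $A=-A$, we have $z\in A+c$ if and only if $c\in A+z$. Therefore
$$\sigma(A+z)=A+\pi(z)\quad\text{for all }z.$$
In particular $\sigma$ permutes the translates of $A$, so it preserves the relation of being a neighbor.

By Lemma 2.1, $A+z-1$ and $A+z+1$ are neighbors of $A+z$ and together cover it. Applying $\sigma$, the same is true of $A+\pi(z-1)$ and $A+\pi(z+1)$ with respect to $A+\pi(z)$. By Lemma 2.1 again,
$$\pi(z+1)-\pi(z)=\pi(z)-\pi(z-1)\in V .$$
Thus $\pi(z)=wz+\pi(0)$ with $w\in V$. Since $-v_i=v_{i+2d}$, we can write $w=v_{1+h}$ with $h\ge0$ even.

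It remains to show that $h$ is a period of $(k_i)$. We know that $wA$ is a translate of $A$. By Lemmas 1.1(2) and 1.4(2), $wB$ is a translate of $B$.

Suppose $wv_i=v_{i+h}$, as is true for $i=1$. If $i$ is odd, multiplication by $w$ takes $A\setminus(A+v_i)$ to a translate of $A\setminus(A+v_{i+h})$. So $k_i=k_{i+h}$ by Lemma 2.1(3). If $i$ is even, the same argument applies to $B$. In both cases $wv_{i+1}=v_{i+1+h}$.

By induction $k_i=k_{i+h}$ for all $i$. Hence $2t$ divides $h$, and $w=k_1\cdots k_h$ is a power of $m$. ∎

*Proof of Theorem B.* The groups in (2) have such near-factorizations by Theorem A. For (1), let $n$ be even and let $n-1=k_1k_2$ with $k_1,k_2\ge2$. The maps $z\mapsto z+2$ and $z\mapsto1-z$ generate a regular dihedral group, and Lemmas 1.2 and 1.4(2) apply. This is the known dihedral case [CGHK], [Pec-2].

Conversely, suppose $G$ has a near-factorization isomorphic to a Krasner near-factorization $(A,B)$. The isomorphism carries the action of $G$ on itself by left multiplication to a regular group $\Gamma\cong G$ of permutations of $\mathbb Z_n$ which permute the translates of $A$.

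Let $t$ and $m$ be as in Lemma 2.2 and let $\delta=d/t$. Then $m$ is composite, $n=m^\delta+1$, and $\Gamma$ consists of affine maps whose multipliers are powers of $m$. We have $m^\delta=-1$ in $\mathbb Z_n$, and $1<m^j<n-1$ for $0<j<\delta$. So $m$ has order $2\delta$ modulo $n$.

Let $U$ be the group of multipliers of $\Gamma$ and let $e=\#U$, a factor of $2\delta$. The translations in $\Gamma$ form a subgroup of order $n/e$. Hence $e$ divides $n$, and they are the translations by multiples of $e$.

Let $u$ be any generator of $U$ and choose $\gamma\in\Gamma$ with $\gamma(z)=uz+c$. Then $\gamma$ and these translations generate $\Gamma$. So for each prime factor $p$ of $e$, the map induced by $\gamma$ on $\mathbb Z_p$ is transitive. It therefore has no fixed point, which means that
$$u\equiv1\pmod p\quad\text{and}\quad c\not\equiv0\pmod p.\tag{$**$}$$

Suppose $e$ is even. Then $U$ contains $-1$, the only element of order two in the cyclic group generated by $m$. By $(**)$, $e$ has no odd prime factor. If $4$ divided $e$, then $\delta$ would be even, and $4$ could not divide $n=m^\delta+1$. So $e=2$ and $u=-1$. Thus $\Gamma$ is dihedral, and $n-1=m^\delta$ is composite.

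Suppose $e$ is odd. Then $e$ divides $\delta$. Put $M=m^{\delta/e}$, so that $M$ is composite and $n=M^e+1$. The element $-M=M^{e+1}$ has order $e$ in the cyclic group generated by $m$, so we may take $u=-M$. By $(**)$, the pair $M,e$ satisfies (N1).

Identify $\mathbb Z_n$ with $\mathbb Z_a\times\mathbb Z_b$, as in Lemma 1.3 for the pair $M,e$. Since $a$ is relatively prime to $e$, $\Gamma$ contains the translation $X$. Composing $\gamma$ with a power of $X$ shows that $\Gamma$ contains
$$(z_1,z_2)\mapsto(uz_1,uz_2+c).$$
By $(**)$, $c$ is a unit modulo $b$. Conjugation by $(z_1,z_2)\mapsto(z_1,c^{-1}z_2)$ turns these two members of $\Gamma$ into $X$ and $Y$. So $\Gamma$ has a subgroup isomorphic to $G(M,e)$. Both groups have order $n$, so $G\cong G(M,e)$. ∎

*Remark.* The partitionable graphs of [CGPW] join distinct $z,z'\in\mathbb Z_n$ when $z-z'\in A-A$. A partitionable graph on $n$ vertices has exactly $n$ maximum cliques [BHT], and here they are the translates of $A$. So Lemma 2.2 gives the automorphism groups of these graphs, and Theorem B lists the groups over which one of them is a Cayley graph. Thus Theorem A supplies new groups for graphs that were already known.

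## 3. Quotient groups

**Theorem C1.** *Let $H$ be a group of odd order with cyclic Sylow subgroups. Then $H$ is a quotient of a group of odd order which has a nontrivial near-factorization.*

*Proof.* By the theorem of Hölder, Burnside and Zassenhaus [Hal, Theorem 9.4.3], a group with cyclic Sylow subgroups has a presentation
$$H=\langle \xi,\eta:\xi^\alpha=\eta^\beta=1,\ \eta\xi\eta^{-1}=\xi^\rho\rangle,$$
where $\#H=\alpha\beta$, $\gcd(\alpha,\beta)=1$ and $\rho^\beta\equiv1\pmod\alpha$.

Let $e=\beta$. Since $\alpha$ and $\beta$ are odd and relatively prime, there is an $m>0$ with
$$m\equiv0\pmod4,\qquad m\equiv-1\pmod\beta,\qquad m\equiv-\rho\pmod\alpha .$$
Then (N1) and (N2) hold, and $G(m,e)$ has odd order. By Theorem A it has a nontrivial near-factorization.

Now $m^e\equiv-\rho^\beta\equiv-1\pmod\alpha$. As $\alpha$ is relatively prime to $e$, it divides $a$. By Lemma 1.3(1), $\beta$ divides $b$. Hence $\xi$ and $\eta$ satisfy the defining relations of $G(m,e)$, and $H$ is a quotient of it. ∎

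The sizes in Theorem A are $e$-th powers. The next theorem shows that this is forced modulo $p$ for every near-factorization, whether or not it is isomorphic to a Krasner one. A congruence of the same kind for elementary abelian quotients is in [CGHK]. The determinant argument is of the sort used to show that Swan modules are not free; see S. Ullom [Ull].

**Theorem C2.** *Let $p$ be an odd prime and $e$ an odd factor of $p-1$. If $(A,B)$ is a near-factorization of $G$ and $F(p,e)$ is a quotient of $G$, then*
$$(\#A)^{(p-1)/e}\equiv1\pmod p .$$

*Proof.* For a matrix representation $R$ of $G$, write $R(A)=\sum_{g\in A}R(g)$. If $R$ has no nonzero fixed vector, then $\sum_{g\in G}R(g)=0$, so $R(A)R(B)=-I$. If the entries of $R$ are also algebraic integers, it follows that $\det R(A)$ is an algebraic unit.

Let $U$ be the subgroup of order $e$ of $\mathbb Z_p^*$. For a complex $p$-th root of unity $\omega$, define a representation $R_\omega$ on a space with basis $(\mathbf b_t)_{t\in U}$ as follows. If $g\in G$ has image $z\mapsto uz+c$ in $F(p,e)$, put
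$$R_\omega(g)\,\mathbf b_t=\omega^{c/(ut)}\,\mathbf b_{ut},$$
the exponent being computed in $\mathbb Z_p$. This is a representation because
$$\frac{c'}{u't}+\frac{c}{uu't}=\frac{uc'+c}{uu't}.$$
There is a polynomial $f$ with integer coefficients such that $\det R_\omega(A)=f(\omega)$ for every $p$-th root of unity $\omega$.

The representation $R_1$ is the regular representation of $U$. So $f(1)=(\#A)\prod\kappa(A)$, the product being over the nontrivial characters $\kappa$ of $U$, regarded as characters of $G$. This product is rational and is an algebraic unit. Since $e$ is odd, its factors come in complex conjugate pairs, so it is positive. Hence it is $1$, and $f(1)=\#A$.

Now let $\omega\ne1$. An element with image $z\mapsto z+1$ fixes no nonzero vector, so $f(\omega)$ is a unit. For $s\in U$, the permutation $\mathbf b_t\mapsto\mathbf b_{st}$ conjugates $R_\omega$ to $R_{\omega^s}$. Thus $f(\omega^s)=f(\omega)$.

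Let $P=\prod f(\omega^s)$, with one factor for each coset $sU$ in $\mathbb Z_p^*$. Then $P$ is a unit fixed by every automorphism of $\mathbb Q(\omega)$, so $P=\pm1$. Since $-1\notin U$, its factors also come in complex conjugate pairs. Hence $P=1$.

Each of the $(p-1)/e$ factors is congruent to $f(1)=\#A$ modulo $1-\omega$. Since $\mathbb Z[\omega]/(1-\omega)\cong\mathbb Z_p$, we obtain $(\#A)^{(p-1)/e}\equiv1\pmod p$. ∎

**Corollary.** *Let $p$ be an odd prime and $e$ an odd factor of $p-1$. Some group with quotient $F(p,e)$ has a nontrivial near-factorization with $\#A\equiv r\pmod p$ if and only if $r$ is a nonzero $e$-th power modulo $p$. The group can then be taken to have odd order.*

*Proof.* The condition is necessary by Theorem C2.

If it holds, choose $k\ge2$ with $k^e\equiv r\pmod p$ and $k\equiv1\pmod e$. Let $\rho$ have order $e$ modulo $p$. Choose an even $l\ge2$ such that $m=kl$ satisfies $m\equiv-1\pmod e$ and $m\equiv-\rho\pmod p$. As in the proof of Theorem C1, $G(m,e)$ has odd order and has $F(p,e)$ as a quotient. By Theorem A it has a nontrivial near-factorization with $\#A=k^e$. ∎

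*Remark.* The group $H$ in Theorem C1 need not itself have a nontrivial near-factorization. Let $p\ge7$, $p\equiv3\pmod4$, and $H=F(p,(p-1)/2)$. Theorem C2 gives $\#A\equiv\pm1\pmod p$, and then $\#B\equiv\mp1\pmod p$. If both sizes exceeded $1$, their product would be at least $(p-1)^2>\#H$.

## 4. Examples

Apart from cyclic and dihedral groups, Theorem B allows just four groups of order less than $10{,}000$. They are $G(8,3)$, $G(4,5)$, $G(14,3)$ and $G(20,3)$, of orders $513$, $1025$, $2745$ and $8001$.

The first is
$$G(8,3)=\langle x,y:x^{19}=y^{27}=1,\ yxy^{-1}=x^{11}\rangle .$$
The Krasner near-factorization of $\mathbb Z_{513}$ belonging to $2,4,2,4,2,4$ is
$$\begin{aligned}
A&=\{220,221,228,229,284,285,292,293\},\\
B&=\{\pm1,\pm3\}+\{\pm8,\pm24\}+\{\pm64,\pm192\}.
\end{aligned}$$
In the action of Lemma 1.3, $x^iy^j$ sends $0$ to the element congruent to $i$ modulo $19$ and to $j+9j(j-1)$ modulo $27$. So Lemma 1.2 gives
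$$\tilde A=\{x^{11}y^4,\ x^{12}y^{14},\ y^{12},\ xy^{13},\ x^{18}y^{23},\ y^{15},\ x^7y^{22},\ x^8y^5\},$$
and $\tilde B$ consists of the inverses of the $64$ elements which send $0$ into $B$.

An $(n,2,s,1)$ *strong external difference family* in a group of order $n$ is a pair of disjoint sets $S_1,S_2$ of size $s$ such that the quotients $g_1g_2^{-1}$, with $g_i\in S_i$, give every nonidentity element exactly once. This says that $(S_1,S_2^{-1})$ is a near-factorization with sets of equal size. The nonabelian infinite families recorded in [HMW] lie in dihedral groups. Taking $k=l$ and $e=5$ in Theorem A gives one of odd order.

**Corollary.** *For every positive $k\equiv\pm2\pmod{10}$, the nonabelian group $G(k^2,5)$, of odd order $k^{10}+1$, contains a $(k^{10}+1,2,k^5,1)$ strong external difference family.* ∎

For $k=2$ this is a pair of $32$-element subsets of
$$G(4,5)=\langle x,y:x^{41}=y^{25}=1,\ yxy^{-1}=x^{37}\rangle .$$
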